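\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\def\qed{\hfill$\square$}
\def\Aut{{\rm Aut}} \def\Out{{\rm Out}} \def\GL{{\rm GL}} \def\End{{\rm End}}
\def\lk{{\rm lk}} \def\st{{\rm st}} \def\ad{{\rm ad}}
\def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}} \def\R{{\mathbb R}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}

\title{\bf On a theorem of Formanek and Procesi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $A,B,C$ be non-trivial, freely indecomposable groups, none of them infinite cyclic. We prove that $\Aut(A*B)$ is linear if and only if each factor carries a matrix coefficient which is invariant under all its automorphisms and vanishes only at the identity. The same condition decides the linearity of $\Out(A*B*C)$, and that of the group generated by the vertex automorphisms and partial conjugations of a graph product with no separating intersection of links. We determine when it holds for virtually polycyclic groups and for irreducible lattices of higher rank.
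\end{abstract}

\noindent
{\bf AMS Subject Classification:} Primary 20F28. Secondary 20E06, 20H20.

\section{Introduction}

A group is {\it linear in characteristic $p$}, where $p\ge 0$, if it embeds in $\GL_d(K)$ for some integer $d$ and some field $K$ of characteristic $p$. It is {\it linear} if this holds for some $p$.

\bigskip\noindent
Let $\Gamma$ be a finite simplicial graph, with a non-trivial group $A_v$ attached to each vertex $v$. The {\it graph product} $G$ is the quotient of the free product of the $A_v$ in which $A_v$ and $A_w$ are made to commute whenever $v$ and $w$ are adjacent. Thus a graph with no edge gives the free product. For a set $\Lambda$ of vertices, $G_\Lambda$ is the subgroup generated by the $A_v$, $v\in\Lambda$. It is the graph product over $\Lambda$ and a retract of $G$. We write $\lk(v)$ for the set of neighbours of $v$, and $\st(v)=\lk(v)\cup\{v\}$. The vertex $v$ is {\it universal} if $\st(v)$ contains every vertex.

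\bigskip\noindent
There are two basic families of automorphisms of $G$. A {\it vertex automorphism} is an element of $\prod_v\Aut(A_v)$. For $a\in A_v$ and a connected component $C$ of $\Gamma\setminus\st(v)$, the {\it partial conjugation} $c_{v,C}(a)$ sends $x\in A_u$ to $a^{-1}xa$ if $u\in C$, and fixes it otherwise. Let $\Aut^0(G)$ be the group generated by these two families. It has finite index in $\Aut(G)$ in two important cases: when $G$ is a free product of freely indecomposable groups other than $\Z$ (see \cite{FR}, \cite{Gil}), and, for arbitrary vertex groups, when $\Gamma$ is connected, of girth at least $5$, and has no vertex of valence less than $2$ (see \cite{GM}).

\bigskip\noindent
In 1992, Formanek and Procesi \cite{FP} proved that the automorphism group of the free group $F_n$ is not linear for $n\ge3$. The group $\Aut(F_2)$ is linear, by \cite{DFG} and \cite{Kra}. Recently, Avni and Gelander \cite{AG} gave a new proof of the first result by means of characteristic polynomials, and observed that $\Aut(A*\Z)$ is not linear unless $A$ is virtually solvable. Both obstructions come from the automorphisms which multiply a free generator by an element of the complementary factor, so they do not apply in the absence of an infinite cyclic free factor. There are also general linearity criteria for automorphism groups, in terms of the finite quotients of the whole group (see \cite{Lub}, \cite{KP}). To our knowledge, the problem of deciding from $A$ and $B$ whether $\Aut(A*B)$ is linear has remained open.

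\bigskip\noindent
In this paper we solve that problem for freely indecomposable factors other than $\Z$. Call {\it gauge} a matrix coefficient of a finite-dimensional representation whose only zero is the identity. We prove that $\Aut(A*B)$ is linear in characteristic $p$ if and only if each factor has a gauge in characteristic $p$ which is invariant under all its automorphisms. The same condition governs $\Out(A*B*C)$, as well as $\Aut^0(G)$ for every graph with no universal vertex and no separating intersection of links. It is strictly stronger than the linearity of the holomorphs of the factors. For example, $\Aut(\Z^2*\Z/2)$ and $\Aut({\rm SL}_3(\Z)*\Z/2)$ are not linear over any field, whereas $\Aut(A*B)$ is linear if $A$ and $B$ are fundamental groups of closed hyperbolic manifolds of dimension at least $3$.

\bigskip\noindent
For free products with more factors we prove only that the condition is necessary. In particular, we do not settle the linearity of the automorphism groups of the universal Coxeter groups, nor Bardakov's question on the groups of conjugating automorphisms of $F_n$ (Problem 15.9 of the Kourovka Notebook).

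\bigskip\noindent
Section 2 studies invariant gauges and decides their existence for several families of groups. Section 3 relates them to the linearity of the extension of $G$ by a group of vertex automorphisms. The main results are stated and proved in Section 4.

\bigskip\noindent
Finitely many fields of the same characteristic embed in a common one, and we enlarge fields without further notice. Closures are always taken in the Zariski topology, over an algebraically closed field. We refer to \cite{Bor} for algebraic groups.

\section{Gauges}

A function $f:A\to K$ is {\it representative} if its translates span a finite-dimensional space, or, equivalently, if it is a matrix coefficient of a finite-dimensional representation. Sums and products of representative functions are representative. A {\it gauge} is a representative function with $f^{-1}(0)=\{1\}$. We say that $A$ is {\it gauged in characteristic $p$} if it has an $\Aut(A)$-invariant gauge with values in a field of characteristic $p$.

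\head{Lemma 2.1.} {\it Let a group $P$ act on a group $H$, and let $C$ be a subgroup of $H$. Let $\varphi:H\to K$ be representative, $P$-invariant, and invariant under left and right translation by $C$. Then there are a finite-dimensional representation $W$ of $H\rtimes P$, a vector $w\in W$ and a linear form $w^*$, both fixed by $C$ and by $P$, such that $\varphi(h)=w^*(hw)$ for all $h\in H$. If $\varphi$ is a gauge, then $H$ acts faithfully on $W$.}

\head{Proof.} For a function $\psi$ on $H$, put $(h\psi)(x)=\psi(xh)$ and $(\theta\psi)(x)=\psi(\theta^{-1}(x))$, where $h\in H$ and $\theta\in P$. This defines an action of $H\rtimes P$. The span $W$ of $H\varphi$ is stable, since $\theta(h\varphi)=\theta(h)\varphi$. Take $w=\varphi$, and let $w^*$ be the evaluation at $1$. The form $w^*$ is fixed by $C$ because every element of $W$ is invariant under left translation by $C$. The other invariance properties are immediate. Finally, $hw=w$ implies $\varphi(h)=\varphi(1)$, which gives the last statement. \qed

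\head{Lemma 2.2.} {\it
\begin{enumerate}
\item A finite group is gauged in every characteristic.
\item Suppose that $\Out(A)$ is finite and that there is a representation $\rho:A\to\GL_d(K)$ in which no element $a\neq1$ is unipotent. Then $A$ is gauged in the characteristic of $K$.
\end{enumerate}}

\noindent{\bf Proof.} For Part 1, take the indicator function of $A\setminus\{1\}$. For Part 2, the function
\[
f(a)=\det(t-\rho(a))-(t-1)^d\in K(t)
\]
is a gauge which is constant on conjugacy classes. The product of the $f\circ\theta$, where $\theta$ runs over representatives of $\Out(A)$, is an $\Aut(A)$-invariant gauge. \qed

\bigskip\noindent
The next lemma collects three obstructions.

\head{Lemma 2.3.} {\it Suppose that $A$ is gauged in some characteristic.
\begin{enumerate}
\item If $s\in A$ normalizes an abelian subgroup $M$, then a positive power of $s$ centralizes $M$.
\item Let $s,x\in A$ commute, and let $\theta\in\Aut(A)$ satisfy $\theta(s)=sx$ and $\theta(x)=x$. Then $x$ has finite order.
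\item Let $z$ be a central element of infinite order of a subgroup $B$ of $A$. Then $B$ has a subgroup $B_0$ of finite index such that $\langle z\rangle\cap[B_0,B_0]=\{1\}$.
\end{enumerate}}

\noindent{\bf Proof.} Let $f$ be an invariant gauge. By Lemma 2.1, we may regard $A$ as a subgroup of $\GL(W)$, and $f$ as the restriction of a linear form on $\End(W)$. By density, $f$ is a class function on the closure of $A$.

\head{Assertion.} {\it Let $s,x\in A$. If $f(s^kx)=f(s^k)$ for all $k\ge1$, then $x=1$.}

\head{Proof.} A non-empty closed subsemigroup of an algebraic group is a subgroup. Hence $1$ lies in the closure of $\{s^k;\,k\ge1\}$, and $f(x)=f(1)=0$.

\head{End of the proof of Lemma 2.3.} For Part 1, replace $s$ by a positive power, so that the closure $T$ of $\langle s\rangle$ is connected. Then $\langle s^k\rangle$ is dense in $T$ for all $k\ge1$. The closure $\overline M$ of $M$ is abelian and normalized by $T$. The set
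\[
I_k=\{s^{-k}m^{-1}s^km;\ m\in\overline M\}
\]
is the image of an endomorphism of the algebraic group $\overline M$. So it is a closed subgroup, and it is normalized by $T$. The elements of $T$ which act trivially on $\overline M/I_k$ form a closed subgroup containing $s^k$, hence $s$ is one of them. Let $m\in M$ and $x=s^{-1}m^{-1}sm$. For each $k\ge1$ we have $x\in I_k$, so $s^kx$ is conjugate to $s^k$ by an element of $\overline M$. The Assertion gives $x=1$.

\bigskip\noindent
For Part 2, raise $s$ and $x$ to a common positive power, so that the closure of $\langle x\rangle$ is connected. We have $f(s^kx^{jk})=f(\theta^j(s^k))=f(s^k)$ for all $j\in\Z$ and $k\ge1$. Since $x$ lies in the closure of $\langle x^k\rangle$, it follows that $f(s^kx)=f(s^k)$. The Assertion again gives $x=1$.

\bigskip\noindent
For Part 3, let $H$ be the identity component of the closure of $B$, and let $B_0=B\cap H$. Suppose that the conclusion fails. Replacing $z$ by a power, we may assume that $z\in[B_0,B_0]$ and that the closure $Z$ of $\langle z\rangle$ is connected.

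\bigskip\noindent
Each generalized eigenspace of $z$ is stable under $B_0$, so $z$ has determinant $1$ on it. Thus the eigenvalues of $z$ are roots of unity. In positive characteristic this forces $z$ to have finite order, a contradiction. In characteristic $0$, let ${\mathfrak h}$ be the Lie algebra of $H$. Every $y\in Z$ is central in $H$, so the differential at $1$ of $h\mapsto f(yh)$ is invariant under the adjoint action. It therefore vanishes on $[{\mathfrak h},{\mathfrak h}]$. This is the Lie algebra of $[H,H]$, and it contains the Lie algebra of $Z$. Hence $f$ is constant on $Z$ and $f(z)=0$, a contradiction. \qed

\bigskip\noindent
A finitely generated virtually abelian group $A$ has a characteristic free abelian subgroup $M$ of finite index. The semisimple $\Q[A]$-module $M\otimes\Q$, with the action given by conjugation, does not depend on $M$. We call it the {\it holonomy module} of $A$.

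\head{Proposition 2.4.} {\it For a virtually polycyclic group $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is gauged in characteristic $0$.
\item $A$ is gauged in some characteristic.
\item $A$ is virtually abelian, and its holonomy module is a sum of pairwise non-isomorphic simple $\Q[A]$-modules.
\end{enumerate}}

\noindent{\bf Proof.} Clearly 1 implies 2. Assume 2, and take a subnormal series of $A$ whose factors are finite or infinite cyclic. We show by induction that its terms are virtually abelian. Let $N\subset N'$ be consecutive terms, with $N$ virtually abelian and $N'/N$ infinite cyclic, generated by the class of $s$. Let $M$ be a characteristic abelian subgroup of finite index in $N$. By Lemma 2.3, Part 1, some $s^k$ centralizes $M$, and $\langle M,s^k\rangle$ is abelian of finite index in $N'$. So $A$ is virtually abelian.

\bigskip\noindent
Now let $M$ be a characteristic free abelian subgroup of $A$, of finite index $q$. If $M\otimes\Q$ has a repeated simple summand, then $M$ has an $A$-equivariant endomorphism $\nu\neq0$ with $\nu^2=0$. The corestriction of the identity, viewed in $H^1(M,M)=\End(M)$, is represented by a cocycle $\tau:A\to M$ whose restriction to $M$ is multiplication by $q$. The formula $\theta(a)=\nu(\tau(a))\,a$ defines an endomorphism of $A$. It induces $1+q\nu$ on $M$ and the identity on $A/M$, so it is an automorphism. Choose $s\in M$ with $x=q\nu(s)\neq0$. Then $\theta,s,x$ contradict Lemma 2.3, Part 2. This proves 3.

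\bigskip\noindent
Assume 3. Let $V_1,\dots,V_r$ be the simple summands of $M\otimes\Q$, and let $D_i$ be the division algebra $\End_A(V_i)$. Identify $V_i$ with $D_i^{m_i}$ as a left $D_i$-module, and denote by $x_{ij}\in D_i$ the resulting coordinates of $x\in M$. For $u\in D_i$, let $N_i(u)$ be the determinant over $\Q$ of left multiplication by $u$ on $D_i$. The polynomial
\[
g(x)=\sum_{i,j}N_i(x_{ij})^2
\]
has $0$ as its only zero in $M$.

\bigskip\noindent
Let $P_1$ be the kernel of $\Aut(A)\to\Aut(A/M)$. An element of $P_1$ commutes with the action of $A$ on $M$. So it preserves each $V_i$, on which it acts by some $u_i\in D_i$. It also preserves the lattice $M\cap V_i$, whence $N_i(u_i)^{m_i}=\pm1$ and $N_i(u_i)=\pm1$. Therefore $g$ is $P_1$-invariant. Define $f$ on $M$ as the product of the $g\circ\theta$, where $\theta$ runs over representatives of the finite group $\Aut(A)/P_1$, and put $f=1$ on $A\setminus M$. The translates of $f$ are polynomials of bounded degree on each coset of $M$, so $f$ is representative. It is an $\Aut(A)$-invariant gauge, which proves 1. \qed

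\head{Proposition 2.5.} {\it Let $L$ be a connected semisimple real Lie group with trivial center and no compact factor, not isomorphic to ${\rm PSL}_2(\R)$. Let $A$ be an irreducible lattice in $L$.
\begin{enumerate}
\item If $A$ is cocompact, then it is gauged in characteristic $0$.
\item If $A$ is not cocompact and $L$ has real rank at least $2$, then $A$ is not gauged in any characteristic.
\end{enumerate}}

\noindent{\bf Proof.} The facts on lattices used here can be found in \cite{Mor}. In the first case, $\Out(A)$ is finite by Mostow rigidity, and every element of $A$ is semisimple in the adjoint representation, which is faithful. So Lemma 2.2 applies.

\bigskip\noindent
In the second case, by Margulis' arithmeticity theorem, $A$ is commensurable with ${\bf G}(\Z)$ for some $\Q$-simple and $\Q$-isotropic group ${\bf G}$ with the same real rank as $L$. Let ${\bf U}$ be the unipotent radical of a minimal parabolic $\Q$-subgroup. If ${\bf U}$ is not abelian, then $A$ contains a finitely generated nilpotent group which is not virtually abelian. The first paragraph of the previous proof, applied to this subgroup, shows that $A$ is not gauged.

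\bigskip\noindent
If ${\bf U}$ is abelian, then the $\Q$-rank is $1$. The anisotropic part ${\bf M}$ of a Levi subgroup then has positive real rank. So ${\bf M}(\Z)$, which is cocompact in ${\bf M}(\R)$, contains an element $s$ of infinite order, and we may take $s$ in $A$. An element of the Levi subgroup which centralizes ${\bf U}$ also centralizes the opposite unipotent radical, because their Lie algebras are dual modules. It is then central in ${\bf G}$. Hence no positive power of $s$ centralizes a subgroup of finite index of ${\bf U}(\Z)$. Choosing such a subgroup which is characteristic in ${\bf U}(\Z)$ and contained in $A$, we conclude by Lemma 2.3, Part 1. \qed

\head{Remark.} The proof of Part 1 also covers the fundamental group of any closed hyperbolic manifold of dimension at least $3$, orientable or not.

\section{Semidirect products}

We now show that invariant gauges control the linearity of the extensions of $G$ by vertex automorphisms.

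\head{Theorem 3.1.} {\it Assume that $\Gamma$ has no universal vertex. For each vertex $v$, let $P_v$ be a subgroup of $\Aut(A_v)$, and put $P=\prod_vP_v$. Then $G\rtimes P$ is linear in characteristic $p$ if and only if each $A_v$ has a $P_v$-invariant gauge in characteristic $p$.}

\bigskip\noindent
We begin with the necessity of the condition. As in \cite{AG}, the starting point is that automorphisms which are realized by conjugation preserve characteristic polynomials.

\head{Lemma 3.2.} {\it Let $A,B$ be non-trivial groups, and let $P\subset\Aut(A)$ act on $A*B$ by fixing $B$ pointwise. Let $\rho:A*B\to\GL_d(K)$ be a faithful representation such that $\rho\circ\theta$ is conjugate to $\rho$ for every $\theta\in P$. Then $A$ has a $P$-invariant gauge with values in $K(t)$.}

\head{Proof.} Let $\langle x\rangle$ be infinite cyclic. For $\omega\in\langle x\rangle*B$ and $X\in\GL_d(K)$, let $\omega(X)$ be the image of $\omega$ under the homomorphism which sends $x$ to $X$ and agrees with $\rho$ on $B$. Let $\chi_j$ denote the $j$-th coefficient of the characteristic polynomial. The functions
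\[
f_{\omega,j}(X)=\chi_j(\omega(X))-\chi_j(\omega(1))
\]
are regular on $\GL_d$ and vanish at $1$. So the $f_{\omega,j}\circ\rho$ are representative functions on $A$. They are $P$-invariant, since a matrix conjugating $\rho$ to $\rho\circ\theta$ conjugates $\omega(\rho(a))$ to $\omega(\rho(\theta(a)))$.

\head{Assertion.} {\it If $a\in A$ and $f_{\omega,j}(\rho(a))=0$ for all $\omega$ and $j$, then $a=1$.}

\head{Proof.} Let $N$ be the normal closure of $a$ in $\langle a,B\rangle$. Every element of $\rho(N)$ has the form $\omega(\rho(a))$, with $\omega$ in the normal closure of $x$. For such $\omega$ we have $\omega(1)=1$, so $\rho(N)$ consists of unipotent matrices. By Kolchin's theorem, $N$ is nilpotent. Take $b\in B\setminus\{1\}$. If $a\neq1$, then $N$ contains $\langle a\rangle*b\langle a\rangle b^{-1}$, a non-trivial group with trivial center. This is impossible.

\head{End of the proof of Lemma 3.2.} By Hilbert's basis theorem, the ideal generated by the $f_{\omega,j}$ is generated by finitely many of them, say $f_1,\dots,f_m$. By the Assertion, $a\mapsto\sum_it^if_i(\rho(a))$ is the required gauge. \qed

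\bigskip\noindent
For the converse, we conjugate one factor by a matrix depending on an indeterminate and examine leading coefficients. This method goes back to Nisnevich \cite{Nis} and Shalen \cite{Sha}. For the linearity of graph products themselves, see \cite{HW} and \cite{BN}. The additional requirement here is that the conjugating matrix commute with $P$, and the gauges supply such a matrix.

\head{Lemma 3.3.} {\it Let a group $P$ act on two groups $H$ and $A$, and let $C$ be a $P$-stable subgroup of $H$. Let $f:A\to K$ be a $P$-invariant gauge. Let $\varphi:H\to K$ be a representative function which is $P$-invariant, $C$-bi-invariant, and has zero set $C$. Then the group
\[
E=H*_C(C\times A)
\]
has a representative function $\Phi:E\to K(t)$ which is $P$-invariant, $H$-bi-invariant, and has zero set $H$.}

\head{Proof.} By Lemma 2.1, write $f(a)=v^*(av)$ in a representation $V$ of $A\rtimes P$, and $\varphi(h)=w^*(hw)$ in a representation $W$ of $H\rtimes P$. Put
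\[
U=(V\oplus W\oplus Ke_+\oplus Ke_-)\otimes_K K(t)\,.
\]
Let $A$ act on $V$, let $H$ act on $W$, and let $P$ act on both, each group acting trivially on the remaining summands. Denote this action of $A$ by $\pi$. Extend $v^*$, $w^*$, and the coordinate forms $e_+^*,e_-^*$ by zero to $U$. Define
\[
e=w+e_+\,,\qquad e^*=w^*+e_-^*\,,\qquad J(u)=v^*(u)\,e+e^*(u)\,v\,.
\]
For $h\in H$ we have
\begin{equation}
e^*(he)=\varphi(h)\,,\qquad e_+^*(he)=1\,,\qquad e^*(he_-)=1\,.
\end{equation}
Since $\varphi(1)=0$, we have $J(e)=0$. Moreover, $\pi(a)e=e$ and $J(\pi(a)v)=f(a)e$. Hence
\begin{equation}
J\pi(a)J(u)=f(a)\,e^*(u)\,e\qquad\text{for all }a\in A\text{ and }u\in U\,.
\end{equation}
Taking $a=1$ gives $J^2=0$. Therefore
\[
\rho(a)=(1+tJ)\,\pi(a)\,(1-tJ)
\]
defines a representation of $A$.

\bigskip\noindent
The groups $C$ and $P$ fix $v,v^*,e,e^*$, so they commute with $J$. As $C$ also commutes with $\pi(A)$, it commutes with $\rho(A)$. Thus $\rho$ and the action of $H$ combine into a representation $\rho$ of $E$, and $\theta\rho(g)\theta^{-1}=\rho(\theta(g))$ for all $\theta\in P$ and $g\in E$. Put
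\[
\Phi(g)=e_+^*(\rho(g)e_-)\,.
\]
Since $H$ and $P$ fix $e_-$ and $e_+^*$, this function is $P$-invariant and $H$-bi-invariant, and it vanishes on $H$.

\bigskip\noindent
Let $g\in E\setminus H$. Write $g=h_0a_1h_1\cdots a_rh_r$, with $h_i\in H$, $a_i\in A$, and $r$ minimal. Then $r\ge1$, every $a_i$ is non-trivial, and $h_i\notin C$ for $0<i<r$. By (1) and (2), the coefficient of $t^{2r}$ in the polynomial $\Phi(g)$ is
\[
(-1)^r\,f(a_1)\,\varphi(h_1)\,f(a_2)\cdots\varphi(h_{r-1})\,f(a_r)\,.
\]
It is not zero, so $\Phi(g)\neq0$. \qed

\head{Proof of Theorem 3.1.} Suppose that $G\rtimes P$ is linear in characteristic $p$. Given $v$, choose $w\notin\st(v)$. Lemma 3.2, applied to $G_{\{v,w\}}=A_v*A_w$ and to $P_v$, provides the gauge.

\bigskip\noindent
Conversely, suppose that the gauges exist. This direction does not use the hypothesis on $\Gamma$. We prove, by induction on the number of vertices, that for each set $\Lambda$ of vertices there is a $P$-invariant, $G_\Lambda$-bi-invariant representative function on $G$ whose zero set is $G_\Lambda$. For the empty graph, take the zero function. For a vertex $v$, we have
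\begin{equation}
G=G_{\Gamma\setminus v}*_{G_{\lk(v)}}(G_{\lk(v)}\times A_v)\,.
\end{equation}
The induction hypothesis for $\Gamma\setminus v$ and $\lk(v)$, together with Lemma 3.3, gives a function $\Phi_v$ with the required properties for $\Lambda=\Gamma\setminus v$. For arbitrary $\Lambda$, take $\sum_{v\notin\Lambda}s_v\Phi_v$, where the $s_v$ are new indeterminates. Its zero set is $\bigcap_{v\notin\Lambda}G_{\Gamma\setminus v}$. An element of this intersection is fixed by each retraction killing an $A_v$ with $v\notin\Lambda$, so the intersection is $G_\Lambda$.

\bigskip\noindent
The case $\Lambda=\emptyset$ gives a $P$-invariant gauge on $G$. By Lemma 2.1, there is a representation $W$ of $G\rtimes P$ which is faithful on $G$. It is also faithful on $P$, because $P$ acts faithfully on $G$. The direct sum of $W$ and of the pull-back of $W|_P$ along $G\rtimes P\to P$ is faithful on $G\rtimes P$. \qed

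\section{Automorphism groups}

Following \cite{GPR}, we say that $\Gamma$ has a {\it separating intersection of links}, or SIL, if there are distinct non-adjacent vertices $v,w$ such that some connected component of $\Gamma\setminus(\lk(v)\cap\lk(w))$ contains neither $v$ nor $w$.

\head{Theorem 4.1.} {\it Assume that $\Gamma$ has no universal vertex. If $\Aut^0(G)$ is linear in characteristic $p$, then every $A_v$ is gauged in characteristic $p$. The converse holds if $\Gamma$ has no SIL.}

\bigskip\noindent
When the vertex groups are cyclic and there is no SIL, the partial conjugations generate a graph product, by \cite{CRSV}. We use the same commutation pattern. The next lemma is known in that setting, and we include the proof for arbitrary vertex groups.

\head{Lemma 4.2.} {\it Assume that $\Gamma$ has no SIL, and let $(v,C)\neq(w,D)$. Then $c_{v,C}(a)$ and $c_{w,D}(b)$ commute, except possibly when $w\in C$ and $v\in D$.}

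\head{Proof.} If $v=w$, then $C$ and $D$ are disjoint and both automorphisms fix $A_v$. If $v$ and $w$ are adjacent, then $a$ and $b$ commute and are fixed by both automorphisms. The statement follows in these two cases.

\bigskip\noindent
Otherwise, by symmetry, we may assume that $w\notin C$. Then $C$ is disjoint from $\st(w)$. Every vertex outside $C$ with a neighbour in $C$ lies in $\lk(v)$. If all these vertices belonged to $\lk(w)$, then $C$ would be a component of $\Gamma\setminus(\lk(v)\cap\lk(w))$ containing neither $v$ nor $w$. So one of them lies outside $\st(w)$, and $C\cup\{v\}$ is contained in a single component of $\Gamma\setminus\st(w)$.

\bigskip\noindent
If this component is not $D$, then $C\cap D=\emptyset$ and both automorphisms fix $a$ and $b$, so they commute. If it is $D$, then both composites send $x\in A_u$ to $b^{-1}a^{-1}xab$ for $u\in C$, and to $c_{w,D}(b)(x)$ for $u\notin C$. \qed

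\head{Proof of Theorem 4.1.} For each $v$, the amalgam (3) is non-trivial, so the center of $G$ lies in $G_{\Gamma\setminus v}$. Hence $G$ has trivial center. Put $P=\prod_v\Aut(A_v)$. For $a\in A_v$, let $\ad(a)\in\Aut(A_v)\subset P$ be the map $x\mapsto axa^{-1}$. The inner automorphism $g\mapsto aga^{-1}$ of $G$ equals
\begin{equation}
\Big(\prod_Cc_{v,C}(a)^{-1}\Big)\,\ad(a)\,.
\end{equation}
So $\Aut^0(G)$ contains $G$, as its group of inner automorphisms. A faithful representation of $\Aut^0(G)$ therefore restricts to a faithful representation of $G$ whose conjugacy class is fixed by $P$. Applying Lemma 3.2 to $A_v*A_w$, with $w\notin\st(v)$, shows that $A_v$ is gauged.

\bigskip\noindent
Now assume that $\Gamma$ has no SIL and that all the $A_v$ are gauged in characteristic $p$. Let $\hat\Gamma$ be the graph whose vertices are the pairs $(v,C)$, where two distinct pairs $(v,C)$ and $(w,D)$ are adjacent unless $w\in C$ and $v\in D$. Attach to $(v,C)$ a copy of $A_v$, whose elements we denote by $a_C$. Let $\hat G$ be the resulting graph product, and put $E=\hat G\rtimes P$, where $\Aut(A_v)$ acts diagonally on the copies of $A_v$. Since no $v$ is universal, $P$ embeds in the group of vertex automorphisms of $\hat G$. By the second part of the proof of Theorem 3.1, $E$ is linear in characteristic $p$. By Lemma 4.2, there is an epimorphism
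\[
\pi:E\to\Aut^0(G)
\]
which is the identity on $P$ and sends $a_C$ to $c_{v,C}(a)$.

\head{Assertion.} {\it The formula $\iota(a)=\big(\prod_Ca_C^{-1}\big)\,\ad(a)$, for $a\in A_v$, defines a homomorphism $\iota:G\to E$ with normal image.}

\head{Proof.} The copies of $A_v$ commute with one another, and $\iota(a)$ centralizes each of them. It follows that $\iota$ is a homomorphism on $A_v$. If $v$ and $w$ are adjacent, then $\iota(A_v)$ and $\iota(A_w)$ commute. So $\iota$ is defined on $G$.

\bigskip\noindent
The group $P$ normalizes each $\iota(A_v)$. Let $a\in A_v$ and $b\in A_w$. If $w\notin C$, then $a_C$ commutes with $\iota(b)$. If $w\in C$, then
\[
\iota(a)\,a_C=a_C\,\iota(a)=\Big(\prod_{C'\neq C}a_{C'}^{-1}\Big)\,\ad(a)
\]
commutes with $\iota(b)$, so $a_C$ conjugates $\iota(b)$ to $\iota(a^{-1}ba)$. Thus $\iota(G)$ is normal.

\head{End of the proof of Theorem 4.1.} By (4), $\pi\circ\iota$ sends $g$ to the inner automorphism defined by $g$. In particular, $\pi$ is injective on $\iota(G)$, and the Assertion gives
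\[
\gamma\,\iota(g)\,\gamma^{-1}=\iota(\pi(\gamma)(g))\qquad\text{for all }\gamma\in E\text{ and }g\in G\,.
\]
So the kernel of $\pi$ is the centralizer of $\iota(G)$. Embed $E$ in some $\GL_d(K)$, and let it act by conjugation on the linear span of $\iota(G)$ in the matrix algebra. This representation has the same kernel as $\pi$, so it is a faithful representation of $\Aut^0(G)$. \qed

\bigskip\noindent
Linearity in a given characteristic passes to overgroups of finite index, by induction of representations. Theorem 4.1 therefore applies to the whole group $\Aut(G)$ in the two cases recalled in the introduction. This covers, for instance, graph products of arbitrary non-trivial groups over a cycle of length at least $5$. For free products we obtain the following.

\head{Theorem 4.3.} {\it Let $G=A_1*\dots*A_k$, where the $A_i$ are non-trivial, freely indecomposable, and not infinite cyclic. Consider the condition that every $A_i$ is gauged in characteristic $p$.
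\begin{enumerate}
\item For $k=2$, it holds if and only if $\Aut(G)$ is linear in characteristic $p$.
\item For $k=3$, it holds if and only if $\Out(G)$ is linear in characteristic $p$.
\item If it fails, then $\Aut(G)$ is not linear in characteristic $p$ for any $k\ge2$, and $\Out(G)$ is not linear in characteristic $p$ for any $k\ge3$.
\end{enumerate}}

\noindent{\bf Proof.} The graph with two vertices and no edge has no SIL. So Part 1 and the first half of Part 3 follow from Theorem 4.1. For $k\ge3$, extend the automorphisms of $A_1*A_2$ by the identity on the other factors. If such an extension is inner, then the conjugating element centralizes $A_3$, hence lies in $A_3$. It also normalizes $A_1*A_2$, so it is trivial. Thus $\Aut(A_1*A_2)$ embeds in $\Out(G)$, and the same holds for every pair of factors. This completes Part 3.

\bigskip\noindent
Let $k=3$ and $P=\prod_i\Aut(A_i)$. Part 2 follows from Theorem 3.1 once we know that the image of $\Aut^0(G)$ in $\Out(G)$ is isomorphic to $G\rtimes P$. This description is known (compare \cite{CG}), and we recall the argument.

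\bigskip\noindent
Write $c_{ij}(a)$ for the partial conjugation of $A_j$ by $a\in A_i$. By \cite{FR} and \cite{Gil}, the group $\Aut^0(G)$ is obtained from $P$ by adding the generators $c_{ij}(a)$ and the relations
\begin{gather*}
c_{ij}(a)\,c_{ij}(a')=c_{ij}(aa')\,,\qquad \theta\,c_{ij}(a)\,\theta^{-1}=c_{ij}(\theta(a))\,,\\
[c_{ij}(a),c_{il}(a')]=1\,,\qquad [c_{ij}(a),\,c_{li}(b)\,c_{lj}(b)]=1\,,
\end{gather*}
where $\{i,j,l\}=\{1,2,3\}$, $a,a'\in A_i$, $b\in A_l$, and $\theta\in P$. By (4), passing to $\Out(G)$ adds the relations $c_{ij}(a)c_{il}(a)=\ad(a)$. We use these to eliminate $c_{13},c_{21},c_{32}$. The relations of the first line for $c_{12},c_{23},c_{31}$ present $G\rtimes P$, with $c_{i,i+1}(a)$ corresponding to $a$.

\bigskip\noindent
All the other relations hold in $G\rtimes P$. Indeed, the eliminated generator attached to $a\in A_i$ becomes $a^{-1}\ad(a)$. This defines a $P$-equivariant homomorphism on $A_i$ whose image centralizes $A_i$. Moreover, $c_{li}(b)c_{lj}(b)$ becomes $\ad(b)$, which centralizes $A_i\rtimes\Aut(A_i)$. \qed

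\bigskip\noindent
Combining Theorem 4.3 with Propositions 2.4 and 2.5 gives the first of two applications.

\head{Corollary 4.4.} {\it Let $G$ be as in Theorem 4.3. Assume that each $A_i$ is virtually polycyclic, or an irreducible lattice in a connected semisimple Lie group of real rank at least $2$ with trivial center and no compact factor. Then $\Aut(G)$ for $k=2$, and $\Out(G)$ for $k=3$, is linear if and only if every $A_i$ is either a cocompact lattice or a virtually abelian group with multiplicity-free holonomy module.}

\head{Corollary 4.5.} {\it Let $M_1,M_2,M_3$ be closed orientable geometric $3$-manifolds, none of them $S^3$, and none modelled on $S^2\times\R$ or ${\mathbb H}^2\times\R$. Then $\Out(\pi_1(M_1\#M_2\#M_3))$ is linear if and only if each $M_i$ is spherical, hyperbolic, or flat with holonomy group of order at least $3$.}

\head{Proof.} We refer to \cite{Sco} for the geometries. The groups $\pi_1(M_i)$ satisfy the hypotheses of Theorem 4.3. In the spherical and hyperbolic cases they are gauged in characteristic $0$, by Lemma 2.2.

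\bigskip\noindent
In the flat case, a holonomy group of order $1$ or $2$ gives a holonomy module with a repeated summand. The groups $\Z/3$, $\Z/4$ and $\Z/6$ give the sum of the trivial module and a simple module of dimension $2$. The remaining group, $(\Z/2)^2$, gives three distinct characters. For the geometries Nil and Sol, the fundamental group is virtually polycyclic but not virtually abelian. So Proposition 2.4 settles all these cases.

\bigskip\noindent
Finally, a manifold modelled on $\widetilde{\rm SL}_2$ is finitely covered by an oriented circle bundle with non-zero Euler number. The fibre is central and of infinite order in the fundamental group of this bundle, and every subgroup of finite index contains a non-trivial power of it in its commutator subgroup. By Lemma 2.3, Part 3, $\pi_1(M_i)$ is then not gauged in any characteristic. \qed

\begin{thebibliography}{99}

\bibitem{AG} N. Avni, T. Gelander, {\it Cosets with constant characteristic polynomial}, arXiv:2609.27204.

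\bibitem{BN} F. Berlai, J. de la Nuez Gonz\'alez, {\it Linearity of graph products}, preprint, 2019.

\bibitem{Bor} A. Borel, {\it Linear algebraic groups}, second edition, Springer, 1991.

\bibitem{CRSV} R. Charney, K. Ruane, N. Stambaugh, A. Vijayan, {\it The automorphism group of a graph product with no SIL}, Illinois J. Math. {\bf 54} (2010).

\bibitem{CG} D. J. Collins, N. D. Gilbert, {\it Structure and torsion in automorphism groups of free products}, Quart. J. Math. Oxford {\bf 41} (1990).

\bibitem{DFG} J. L. Dyer, E. Formanek, E. K. Grossman, {\it On the linearity of automorphism groups of free groups}, Arch. Math. {\bf 38} (1982).

\bibitem{FP} E. Formanek, C. Procesi, {\it The automorphism group of a free group is not linear}, J. Algebra {\bf 149} (1992).

\bibitem{FR} D. I. Fouxe-Rabinovitch, {\it \"Uber die Automorphismengruppen der freien Produkte, I}, Mat. Sbornik {\bf 8} (1940).

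\bibitem{GM} A. Genevois, A. Martin, {\it Automorphisms of graph products of groups from a geometric perspective}, Proc. London Math. Soc. {\bf 119} (2019).

\bibitem{Gil} N. D. Gilbert, {\it Presentations of the automorphism group of a free product}, Proc. London Math. Soc. {\bf 54} (1987).

\bibitem{GPR} M. Gutierrez, A. Piggott, K. Ruane, {\it On the automorphisms of a graph product of abelian groups}, Groups Geom. Dyn. {\bf 6} (2012).

\bibitem{HW} T. Hsu, D. T. Wise, {\it On linear and residual properties of graph products}, Michigan Math. J. {\bf 46} (1999).

\bibitem{KP} T. Koberda, M. Pengitore, {\it Linearity criteria for automorphism groups of malabelian groups}, preprint.

\bibitem{Kra} D. Krammer, {\it The braid group $B_4$ is linear}, Invent. Math. {\bf 142} (2000).

\bibitem{Lub} A. Lubotzky, {\it A group theoretic characterization of linear groups}, J. Algebra {\bf 113} (1988).

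\bibitem{Mor} D. W. Morris, {\it Introduction to arithmetic groups}, Deductive Press, 2015.

\bibitem{Nis} V. L. Nisnevich, {\it \"Uber Gruppen, die durch Matrizen \"uber einem kommutativen Feld isomorph darstellbar sind}, Mat. Sbornik {\bf 8} (1940).

\bibitem{Sco} P. Scott, {\it The geometries of $3$-manifolds}, Bull. London Math. Soc. {\bf 15} (1983).

\bibitem{Sha} P. B. Shalen, {\it Linear representations of certain amalgamated products}, J. Pure Appl. Algebra {\bf 15} (1979).

\end{thebibliography}

\end{document}
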